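# Optimal Competitive Ratios for Online Volunteer Notification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Volunteer platforms fill urgent tasks by sending notifications, and each notification leaves its recipient unresponsive for a while. For the resulting online problem, Manshadi and Rodilitz (2022) gave a $\frac{1-1/e}{2-q}$-competitive policy, where $q$ is the minimum discrete hazard rate of the inter-activity time. We improve this guarantee for every $q<1$. For $q\ge 2/3$ we determine the optimal competitive ratio, which is
$$\gamma(q)=\sum_{k\ge1}q(1-q)^{k-1}\Big(1-e^{(1-q)^k-1}\Big).$$
With no assumption on $q$, we place the optimal ratio between $0.3301$ and $0.3312$; the previous bounds were $0.316$ and $0.334$. Our policy is also optimal for the class of deterministic inter-activity times. When tasks carry weights, it is optimal for every inter-activity time distribution, and hence for every $q$. It attains each guarantee up to any fixed $\varepsilon>0$ in polynomial time.

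## 1. Introduction

A food recovery platform with an unclaimed donation can alert many volunteers at once. Doing so makes the delivery more likely, but it uses up attention that later donations will need. Manshadi and Rodilitz (2022), henceforth MR, modeled this tension as the *online volunteer notification problem*. Their policy earns a $\frac{1-1/e}{2-q}$ fraction of a linear programming benchmark. To our knowledge, neither this guarantee nor their upper bounds have been improved since.

Their guarantee is a product of two losses. The factor $1-1/e$ arises because responses are random, and the factor $1/(2-q)$ because volunteers may be inactive. Each factor is tight on its own. Their product, however, corresponds to a task reaching either all of its intended volunteers or none of them. Returns diminish, so a policy does better if tasks tend to reach *some* of them. We ask how much better.

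**Summary of Contributions:** We (i) reduce the problem to allocating a single divisible reusable resource, (ii) derive explicit guarantees from this reduction, and (iii) prove matching or nearly matching upper bounds.

**An Optimal Policy:** For each inter-activity time distribution $g$, the single-resource problem has a value $c(g)$. Our *fluid notification* (FN) policy is $(c(g)-\varepsilon)$-competitive (Theorem 1). With task weights, an extension that MR also consider, no online policy beats $c(g)$ (Theorem 3).

**Explicit Guarantees and Upper Bounds:** Theorem 2 bounds $c(g)$ from below in terms of $q$. Theorem 4 gives upper bounds in the original model, where all weights equal one. In that model the FN policy is optimal for each $q\ge2/3$ and for the class of deterministic inter-activity times. It is within about $0.001$ of optimal at $q=0$. For $0<q<2/3$ with unit weights a gap remains, as Table 1 shows.

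**Table 1.** Bounds on the competitive ratio with unit weights, rounded to three decimals.

| $q$ | 0 | 0.1 | 0.25 | 0.5 | 2/3 | 0.8 | 1 |
|---|---|---|---|---|---|---|---|
| MR guarantee | .316 | .333 | .361 | .421 | .474 | .527 | .632 |
| **Our guarantee** | .330 | .354 | .401 | .474 | .524 | .564 | .632 |
| **Our upper bound** | .331 | .387 | .418 | .479 | .524 | .564 | .632 |
| MR upper bound | .334 | .526 | .571 | .667 | .750 | .833 | 1 |

Section 2 discusses earlier work and Section 3 states the model. Section 4 develops the policy, Section 5 proves the upper bounds, and Section 6 lists what remains open.

## 2. Related Work

**Volunteer Notification:** The model and benchmark are due to MR, and we build on three of their constructions. Lemma 4 is a sharper analysis of their scaled-down notification policy. Lemma 7 evaluates a variant of their geometric hard instance, on which they observed that notifying everyone is optimal. Lemmas 8 and 9 use their deterministic instance and its division into cycles. Ekbatani et al. (2026) study notification sets in ride-hailing within a single decision cycle.

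**Reusable Resources:** Dickerson et al. (2018), Sumita et al. (2022), and Feng et al. (2024) round ex ante solutions for reusable resources. Treating random returns as a deterministic flow is an idea we take from Goyal et al. (2020). Aminian et al. (2026) obtain the Erlang acceptance probabilities for reusable units, which are $1/2$ for one unit at unit load and $4/5$ for two. These constants, and the product-form distributions behind them, guide Lemma 5.

**Online Contention Resolution:** Our single-resource problem is a concave, reusable analogue of the magician's problem (Alaei 2014) and of online contention resolution (Feldman et al. 2016). The duality argument in Theorem 3 follows Lee and Singla (2018). Oliveira et al. (2026) study contention resolution for divisible items that never return, against different benchmarks. Lemma 2 uses the shifting technique of Hochbaum and Maass (1985).

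## 3. Model

There are $V$ volunteers, $S$ task types, and $T$ periods. Independently in each period $t$, at most one task arrives, and it has type $s$ with probability $\lambda_{s,t}$. The platform then notifies a set of volunteers.

All volunteers start out active. An active volunteer $v$ who is notified responds with probability $p_{v,s}$. Whether or not she responds, she ignores all notifications until period $t+Z$, where $Z\ge1$ is drawn from the inter-activity time distribution $g$. Responses and inter-activity times are independent. A task is completed if someone responds, and it then earns a weight $w_s\ge0$. The base model of MR has *unit weights*, $w_s=1$. The platform knows $\lambda,p,w,g$ but does not see who is active.

Write $\bar G(k)=\mathbb P(Z>k)$. The *minimum discrete hazard rate* (MDHR) is the largest $q\in[0,1]$ such that
$$\bar G(k+1)\le(1-q)\bar G(k)\qquad\text{for all }k\ge0. \tag{1}$$
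The benchmark is
$$\mathbf{LP}=\max_{x\in[0,1]^{V\times S\times T}}\ \sum_{t,s}w_s\lambda_{s,t}\min\Big\{\sum_v p_{v,s}x_{v,s,t},\,1\Big\}
\quad\text{s.t.}\quad\sum_{\tau\le t}\sum_s\lambda_{s,\tau}x_{v,s,\tau}\bar G(t-\tau)\le1\quad\forall v,t.$$

As in MR, a policy is *$c$-competitive* on a class of instances if its expected reward is at least $c\cdot\mathbf{LP}$ on each of them. Throughout, we write
$$\phi(y)=1-e^{-y},\qquad \beta=1-q,\qquad m=\frac1{2-q},$$
so that $1-m=m\beta$.

For $q>0$, let $U=\beta^N$, where $\mathbb P(N=k)=q\beta^{k-1}$ for $k\ge1$. Its moments $M_j=\mathbb E\,U^j$ satisfy
$$M_j=\beta^j(q+\beta M_j),\qquad M_j=\frac{\beta^j}{1+\beta+\dots+\beta^j}\le\frac1{j+1}. \tag{2}$$
The function in the abstract is
$$\gamma(q)=\mathbb E\,\phi(1-U)=1-e^{-1}\sum_{j\ge0}\frac{M_j}{j!}. \tag{3}$$

## 4. Policy Design and Analysis

Section 4.1 introduces the single-resource problem, Section 4.2 turns its solutions into a policy, and Section 4.3 bounds its value.

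### 4.1. Ex Ante Solution and Fluid Schemes

Fix an optimal solution $x$ of the benchmark. Scaling entries down where necessary, we assume that $\sum_v p_{v,s}x_{v,s,t}\le1$ for all $s,t$. Put $\mu_{v,t}=\sum_s\lambda_{s,t}x_{v,s,t}$.

Call a vector $\mu\in[0,1]^T$ *feasible* if $\sum_{\tau\le t}\mu_\tau\bar G(t-\tau)\le1$ for all $t$. Each $\mu_v=(\mu_{v,t})_t$ is feasible.

**Definition 1 (Fluid Scheme).** Let $\mu\ne0$ be feasible, and let $X_t\sim\text{Bernoulli}(\mu_t)$ be independent. We say that a *request* occurs in period $t$ if $X_t=1$. A *scheme* is a sequence of functions $y_t=y_t(X_1,\dots,X_{t-1})$ with
$$0\le y_t\le a_t:=1-\sum_{\tau<t}\bar G(t-\tau)X_\tau y_\tau .$$
Its *level* is $\min_{t:\mu_t>0}\mathbb E\,\phi(y_t)$. Let $c(g,\mu)$ be the largest level of a scheme. Let $c(g)$ be the infimum of $c(g,\mu)$ over all $T$ and all feasible $\mu\neq 0$.

Thus a request takes an amount $y_t$ of a unit resource, and that amount flows back according to $g$.

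Schemes also arise by averaging. Suppose a randomized online procedure serves each request by seizing free parts of a unit resource, of total size $Y_t$, and each part stays busy for a fresh $g$-distributed time. Define
$$y_t=\mathbb E[Y_t\mid X_1,\dots,X_{t-1},X_t=1], \tag{4}$$
with $y_t=0$ if the conditioning event is null. Given all requests, the expected busy size in period $t$ is $\sum_{\tau\le t}\bar G(t-\tau)X_\tau y_\tau$. This is at most one, so (4) is a scheme.

### 4.2. Fluid Notification Policy

Volunteers' states are correlated because they face the same tasks. Our policy makes them independent conditional on the requests, and it controls each conditional probability of being active with a scheme.

> **Algorithm 1: Fluid Notification (FN) Policy**
>
> **Offline Phase.** Compute $x$. For each $v$ with $\mu_v\ne0$, compute a scheme $(y_{v,t},a_{v,t})_t$ for $\mu_v$ using Lemma 2. Ignore the other volunteers.
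>
> **Online Phase.** In period $t$:
> 1. If no task arrives, set $X_{v,t}=0$ for all $v$.
> 2. If a task of type $s$ arrives, draw $X_{v,t}\sim\text{Bernoulli}(x_{v,s,t})$ independently for each $v$.
> 3. Independently notify each $v$ with probability $X_{v,t}\,y_{v,t}/a_{v,t}$, where $0/0=0$.

**Theorem 1 (Competitive Ratio of the FN Policy).** *For every fixed $\varepsilon>0$, the FN policy runs in polynomial time and is $(c(g)-\varepsilon)$-competitive on instances with distribution $g$ and arbitrary weights.*

The theorem follows from the next two lemmas.

**Lemma 1 (From Schemes to Notifications).** *If every scheme used in Algorithm 1 has level at least $c$, the expected reward is at least $c\cdot\mathbf{LP}$.*

*Proof.* For each $v$, the variables $X_{v,t}$ are independent over $t$ with means $\mu_{v,t}$. Condition on all arrivals and all $X_{v,t}$. The notification probabilities are then fixed, so the volunteers evolve independently.

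We claim that $v$ is active in period $t$ with probability $a_{v,t}$, and hence is notified while active with probability $X_{v,t}y_{v,t}$. Indeed, the events "notified while active in period $\tau$, with inter-activity time exceeding $t-\tau$" are disjoint for $\tau<t$. By induction their probabilities sum to $1-a_{v,t}$.

Now condition only on the earlier indicators and on type $s$ arriving in period $t$. Averaging over the independent $X_{v,t}$, the task is completed with probability
$$1-\prod_v(1-p_{v,s}x_{v,s,t}y_{v,t})\ \ge\ \phi\Big(\sum_v p_{v,s}x_{v,s,t}y_{v,t}\Big)\ \ge\ \sum_v p_{v,s}x_{v,s,t}\,\phi(y_{v,t}).$$
The last step uses concavity, $\phi(0)=0$, and $\sum_vp_{v,s}x_{v,s,t}\le1$. Each $y_{v,t}$ is independent of the arrival in period $t$. Take expectations, multiply by $w_s\lambda_{s,t}$, and sum. ∎

**Lemma 2 (Computing a Scheme).** *For every fixed $\varepsilon>0$, a scheme of level at least $c(g,\mu)-\varepsilon$ can be computed and evaluated in polynomial time.*

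The proof is in Appendix A.1.

### 4.3. Explicit Guarantees

Define
$$c_0=\frac45-\sqrt{\frac{3}{5e}}=0.33018\ldots,\qquad z=\frac1{2-q-\delta},\qquad
\delta=\max_{0\le r\le\beta}r(\beta-qr)=\begin{cases}\beta^3,&q\le1/2,\\ \beta^2/(4q),&q\ge1/2.\end{cases}$$

**Theorem 2 (Guarantee in Terms of the MDHR).** *Let $g$ have MDHR $q$. Then*
$$c(g)\ \ge\ \max\Big\{c_0,\ \frac1{2-q}\cdot\frac{1-e^{-z}}{z}\Big\}.$$
*If $q\ge2/3$, then $c(g)\ge\gamma(q)$.*

The function $\phi(z)/z$ is strictly decreasing, and $z<1$ for $0<q<1$. Also $c_0>\frac12(1-1/e)$. So the theorem strictly improves on $\frac{1-1/e}{2-q}$ for every $q<1$.

We prove it by exhibiting three schemes. The first two keep $\mathbb E\,y_t=m$ in every period. For these, put $\ell_t=\sum_{\tau<t}\mu_\tau\bar G(t-\tau)$. Feasibility and (1) give
$$\ell_t\le\beta,\qquad\mu_t\le1-\ell_t,\qquad\mathbb E\,a_t=1-m\ell_t\ge m. \tag{5}$$

**Lemma 3 (Capped Scheme).** *If $q\ge2/3$, every feasible $\mu$ admits a scheme of level at least $\gamma(q)$.*

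*Proof.* Let $u_t=1-a_t$. By (5) and continuity, there is a constant $d_t\in[0,m\beta]$ such that $\hat u_t:=\max\{u_t,d_t\}$ has mean $m\beta$. Set
$$y_t=1-\hat u_t=\min\{a_t,\,1-d_t\},$$
which has mean $m$. We show by induction on $t$ that
$$\mathbb E\,\hat u_t^{\,j}\le M_j\qquad\text{for all }j\ge1. \tag{6}$$
By (3), this gives $\mathbb E\,\phi(y_t)\ge\gamma(q)$.

For $j=1$, (6) is an equality. For $t=1$, it follows from Jensen's inequality, since $\hat u_1=\mathbb E\,U$. Assume (6) for $t$, fix $j\ge2$, and drop the subscript $t$.

**Part (i): Bounding the next state.** Let $\Delta=\beta-\ell\ge0$ and $\mu'=q+\Delta=1-\ell\ge\mu$. Take $X'\ge X$ to be Bernoulli$(\mu')$ and independent of the past, and put $Q=u+X'y$. Then $\mathbb E\,Q=m$, and (1) gives $u_{t+1}\le\beta Q$. For $\psi(r)=r^j$,
$$\psi(\beta Q)-\psi(\hat u_{t+1})\ \ge\ \psi'(\hat u_{t+1})(\beta Q-\hat u_{t+1})\ \ge\ \psi'(d_{t+1})(\beta Q-\hat u_{t+1}).$$
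The second inequality holds because either $\hat u_{t+1}=d_{t+1}$, or $d_{t+1}<\hat u_{t+1}=u_{t+1}\le\beta Q$. The right side has mean zero, so $\mathbb E\,\hat u_{t+1}^{\,j}\le\beta^j\,\mathbb E\,Q^j$. By (2), it remains to show that $\mathbb E\,Q^j\le q+\beta M_j$.

**Part (ii): Using the withheld resource.** Let $R=\hat u-u=a-y$. Then $0\le R\le d$ and $\mathbb E\,R=m\Delta$. Moreover $\hat u=d$ whenever $R>0$. Hence
$$(1-R)^j\le1-R\sum_{i=0}^{j-1}(1-d)^i,\qquad u^j\le\hat u^{\,j}-Rd^{\,j-1}.$$
We have $Q=1-R$ if $X'=1$, and $Q=u$ otherwise. The induction hypothesis therefore gives
$$\mathbb E\,Q^j\le q+\beta M_j+\Delta\,(1-M_j-m\Theta_j),\qquad \Theta_j:=\mu'\sum_{i=0}^{j-1}(1-d)^i+(1-\mu')d^{\,j-1}.$$

We check that $m\Theta_j\ge1-M_j$, using $\mu'\ge q\ge2/3$ and $1-d\ge m\ge3/4$. For $j\ge3$,
$$m\Theta_j\ge mq(1+m+m^2)\ge\tfrac{37}{32}>1.$$
For $j=2$,
$$\Theta_2\ge2q-(2q-1)d\ge2q-(2q-1)m\beta=m(2-\beta).$$
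So it suffices that
$$\frac{2-\beta}{(1+\beta)^2}\ge\frac{1+\beta}{1+\beta+\beta^2}.$$
This is equivalent to $2(\beta+\beta^2+\beta^3)\le1$, which holds for $\beta\le1/3$. ∎

**Lemma 4 (Proportional Scheme).** *For every $q$ and every feasible $\mu$, the scheme $y_t=\theta_ta_t$ with $\theta_t=m/(1-m\ell_t)$ has level at least $m\,\phi(z)/z$.*

With this scheme, Algorithm 1 becomes the non-adaptive scaled-down policy of MR, applied to $x$. That policy is therefore better than its original analysis shows. The proof, in Appendix A.2, bounds the variance of $a_t$.

**Lemma 5 (Two-Server Scheme).** *For every $g$ and every feasible $\mu$, we have $c(g,\mu)\ge c_0$.*

This scheme splits the resource into a large part and a small part. A request receives the large part with probability about $0.5$ and the small part with probability about $0.3$. The proof is in Appendix A.3. Lemmas 3–5 together prove Theorem 2.

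## 5. Upper Bounds on Competitive Ratio

The bounds in this section hold for all online policies, including those that observe volunteers' states and have unlimited computing time.

### 5.1. Upper Bound with Task Weights

**Theorem 3 (Optimality for Every Distribution).** *For every $g$, no online policy has a competitive ratio above $c(g)$ on weighted instances with distribution $g$.*

All of our hard instances belong to one family.

**Instance $\mathcal I(\mu,w,V)$:** Fix a feasible $\mu$. Type $t$ arrives only in period $t$, with probability $\mu_t$, and has weight $w_t$. There are $V$ volunteers, and every response probability is $1/V$. The solution $x\equiv1$ shows that $\mathbf{LP}=\sum_tw_t\mu_t$.

**Lemma 6 (From Notifications to Schemes).** *For every online policy on $\mathcal I(\mu,w,V)$, there is a scheme $y$ such that the policy earns at most $\sum_tw_t\mu_t\big(\mathbb E\,\phi(y_t)+\frac1{2V}\big)$.*

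*Proof.* Let $X_t$ indicate an arrival. Let $Y_t$ be the fraction of volunteers who are notified while active in period $t$, and define $y$ by (4). Since $0\le e^{-1/V}-(1-1/V)\le1/(2V^2)$, the completion probability satisfies
$$1-(1-1/V)^{VY_t}\le\phi(Y_t)+\frac1{2V}.$$
Apply Jensen's inequality. ∎

*Proof of Theorem 3.* Fix a feasible $\mu\ne0$. The schemes form a compact convex set on which each $\mathbb E\,\phi(y_t)$ is continuous and concave. By the minimax theorem, some probability vector $\omega$ on $\{t:\mu_t>0\}$ satisfies $\sum_t\omega_t\,\mathbb E\,\phi(y_t)\le c(g,\mu)$ for all schemes. Apply Lemma 6 with $w_t=\omega_t/\mu_t$ on that set. Let $V\to\infty$, and take the infimum over $\mu$. ∎

### 5.2. Upper Bounds with Unit Weights

The optimal ratio for deterministic inter-activity times is the value of a control problem. Points arrive on $[0,H)$ as a unit-rate Poisson process. An online rule gives each point $\tau$ an amount $\eta_\tau\ge0$, and the amounts in every window $(r-1,r]$ must sum to at most one. Let $W(H)$ be the supremum of $\mathbb E\sum_\tau\phi(\eta_\tau)$ over such rules, and define
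$$c_{\det}=\inf_{H\in\mathbb N}\frac{W(H)}{H}.$$

**Theorem 4 (Upper Bounds in the Base Model).** *Consider instances with unit weights.*

1. *For every $q\in(0,1]$, no online policy has a competitive ratio above $\gamma(q)$ on instances with MDHR $q$.*
2. *On instances with deterministic inter-activity times, the optimal competitive ratio is $c_{\det}$, and the FN policy attains it up to $\varepsilon$.*
3. *We have $c_0\le c_{\det}<0.3312$. In particular, no online policy is $0.3312$-competitive on instances with MDHR $0$.*

With Theorem 2, the first part shows that $\gamma(q)$ is the optimal ratio for $q\ge2/3$. The proof rests on three lemmas.

**Lemma 7 (Geometric Instance).** *Let $\bar G(k)=\beta^k$ with $q>0$, and let $\mu_t=q$ for all $t$. Then $\mu$ is feasible, and every scheme satisfies $\sum_tq\,\mathbb E\,\phi(y_t)\le qT\gamma(q)+1$.*

*Proof.* Feasibility holds because $\sum_{k\ge0}q\beta^k=1$. For $b\in[0,1]$, let $h(b)=\mathbb E\,\phi(1-U(1-b))$, so that $h(0)=\gamma(q)$. By (2),
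$$h'(b)\le e^{-1}\,\mathbb E[Ue^U]\le e^{-1}\sum_{j\ge0}\frac1{j!\,(j+2)}=e^{-1}.$$
Since $\phi'\ge e^{-1}$ on $[0,1]$, we get $\phi(y)+h(a-y)\le\phi(a)+\gamma(q)$ for $0\le y\le a\le1$.

Put $b_0=1$ and $b_t=a_t-X_ty_t$. Then $1-a_t=\beta(1-b_{t-1})$. Conditioning on whether $N=1$ in the definition of $U$ gives $h(b_{t-1})=q\phi(a_t)+\beta h(a_t)$. Therefore
$$\mathbb E[X_t\phi(y_t)+h(b_t)\mid X_1,\dots,X_{t-1}]=q\big(\phi(y_t)+h(a_t-y_t)\big)+\beta h(a_t)\le q\gamma(q)+h(b_{t-1}).$$
Take expectations and sum over $t$, using $0\le h\le1$. ∎

**Lemma 8 (Deterministic Instances).** *(a) Every deterministic $g$ has $c(g)\ge c_{\det}$.*

*(b) Let $Z\equiv n+1$, $\mu_t=1/(n+1)$, and $T=nH$ for positive integers $n,H$. Then $\mu$ is feasible, and every scheme satisfies $\sum_t\mu_t\,\mathbb E\,\phi(y_t)\le W(H)$.*

**Lemma 9 (Bounding the Control Problem).** *We have $c_{\det}<0.3312$.*

These two lemmas are proved in Appendix B.

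*Proof of Theorem 4.* Apply Lemma 6 with unit weights and let $V\to\infty$. The instance of Lemma 7 has $\mathbf{LP}=qT$, so letting $T\to\infty$ proves part 1.

The instance of Lemma 8(b) has MDHR $0$ and $\mathbf{LP}=nH/(n+1)$. It bounds the ratio by $(1+1/n)W(H)/H$, whose infimum is $c_{\det}$. With Lemma 8(a) and Theorem 1, this proves part 2. Part 3 then follows from Theorem 2 and Lemma 9. ∎

**Remark 1 (The Formula $\gamma(q)$ Fails for Small $q$).** Take $\bar G(k)=\beta^k\,\mathbb 1\{k\le n\}$, which has MDHR $q$, and $\mu_t=1/(n+1)$. Multiplying any scheme by $\beta^n$ gives a scheme for Lemma 8(b), and $\phi(\beta^ny)\ge\beta^n\phi(y)$. So the optimal ratio with unit weights is at most $\beta^{-n}(1+1/n)\,c_{\det}$. For $n=\lceil q^{-1/2}\rceil$ this is $c_{\det}+O(\sqrt q)$. In contrast, (2) and (3) give $\gamma(q)\ge1/e>0.367$. Hence Lemma 3 needs some lower bound on $q$.

## 6. Conclusion

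A single divisible reusable resource determines the optimal competitive ratio of the weighted problem for every inter-activity time distribution. With unit weights, it does so for $q\ge2/3$ and for the class of deterministic inter-activity times.

We have not shown that the FN policy is optimal with unit weights and general $g$ when $q<2/3$. The smallest $q$ for which $\gamma(q)$ is the optimal ratio is also unknown. Finally, the exponent in the running time of Lemma 2 grows very quickly with $1/\varepsilon$. The proportional scheme avoids this cost, and it would be useful to have an equally simple scheme with the optimal guarantee.

## Appendix A. Proofs for Section 4

### A.1. Proof of Lemma 2

We cut time into blocks and replace the usage of earlier blocks by its mean. We then repair the resulting violations.

Fix an integer $n\ge\max\{2,8/\varepsilon\}$, and let $s_t=\sum_{\tau\le t}\mu_\tau$. Since $\bar G$ is non-increasing, feasibility implies
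$$\bar G(t-\tau)\,(s_t-s_\tau)\le1\qquad(\tau<t). \tag{7}$$
Choose $i$ uniformly from $\{1,\dots,n\}$, set $L=n^{2i}$, and choose $h$ uniformly from $\{0,\dots,L-1\}$. The *blocks* are the sets of periods on which $\lfloor(s_t+h)/L\rfloor$ is constant. The $\mu_t$ in one block sum to at most $L+1$.

**Step (i): A linear program for each partition.** Let $A_t$ be the set of earlier periods in the block of $t$ that had a request, and let $k=n(L+1)$. Introduce a variable $\hat y_t(A)\in[0,1]$ for each set $A$ of at most $k$ earlier periods in that block. Write $\hat y_t=\hat y_t(A_t)$, with $\hat y_t=0$ if $|A_t|>k$. For each such $t$ and $A$, impose
$$\hat y_t(A)+\sum_{\tau\in A}\bar G(t-\tau)\,\hat y_\tau(A\cap[1,\tau))+\sum_{\tau\text{ in earlier blocks}}\bar G(t-\tau)\,\mu_\tau\,\mathbb E\,\hat y_\tau\le1. \tag{8}$$
The same inequality then holds for $|A|>k$. To see this, apply (8) at the $(k+1)$st element of $A$ and use the monotonicity of $\bar G$.

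Let $\tilde\phi$ be concave and piecewise linear with rational coefficients, with $\phi-1/n\le\tilde\phi\le\phi$ on $[0,1]$. Maximize $\min_{t:\mu_t>0}\mathbb E\,\tilde\phi(\hat y_t)$ subject to (8). This is a linear program of size $T^{O(k)}$. Both $k$ and the number of pairs $(i,h)$ are bounded in terms of $n$.

To bound its value, take an optimal scheme and average each $y_t$ over the requests in earlier blocks. The result satisfies (8), and by Jensen's inequality its level does not drop. Setting it to zero when $|A_t|>k$ preserves (8) and costs at most $1/n$, by Markov's inequality. So the computed solution has $\mathbb E\,\phi(\hat y_t)\ge c(g,\mu)-2/n$ whenever $\mu_t>0$.

**Step (ii): Violations are small.** Fix $t$. By (8),
$$O_t:=\Big(\hat y_t+\sum_{\tau<t}\bar G(t-\tau)X_\tau\hat y_\tau-1\Big)^+\le\Big(\sum_{\tau\text{ in earlier blocks}}\bar G(t-\tau)\big(X_\tau\hat y_\tau-\mu_\tau\mathbb E\,\hat y_\tau\big)\Big)^+.$$
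Call a period $\tau$ in an earlier block *near* if $s_t-s_\tau\le n^2L$, and *far* otherwise.

Fix $\tau<t$ and put $D=s_t-s_\tau$. Given $L$, the periods $\tau$ and $t$ lie in different blocks with probability at most $\min\{1,(D+1)/L\}$. At most two values of $L$ satisfy $D/n^2\le L<D+1$. The sum of $(D+1)/L$ over the values $L\ge D+1$ is at most $4/3$. Hence $\tau$ is near with probability at most $4/n$. By feasibility, the near terms contribute at most $4/n$ to $\mathbb E\,O_t$, on average over partitions.

For a fixed partition, the far terms have mean zero and are independent across blocks. By (7), their coefficients are at most $1/(n^2L)$. Let $\Lambda_J$ be the sum of $\mu_\tau\bar G(t-\tau)$ over the far periods in block $J$. The variance of the sum of the far terms is at most
$$\sum_J\mathbb E\Big(\sum_{\text{far }\tau\in J}\bar G(t-\tau)X_\tau\Big)^2\le\sum_J\Big(\frac{\Lambda_J}{n^2L}+\Lambda_J^2\Big)\le\frac{L+2}{n^2L}\sum_J\Lambda_J\le\frac2{n^2}.$$
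So the average of $\mathbb E\,O_t$ over partitions is at most $6/n$.

**Step (iii): Repair.** Let $\bar y_t$ be the average of $\hat y_t$ over the random partition, and define $y_t=\min\{\bar y_t,a_t\}$ recursively. This is a scheme. Since $y_\tau\le\bar y_\tau$ for all $\tau$, the difference $\bar y_t-y_t$ is at most the average of $O_t$. The function $\phi$ is concave and 1-Lipschitz, so the level of $y$ is at least $c(g,\mu)-8/n$. ∎

### A.2. Proof of Lemma 4

By (5) and induction, $\theta_t\le1$ and $\mathbb E\,y_t=m$. We will show that $\mathbb E\,y_t^2\le mz$. This suffices, because $\phi(y)/y=\int_0^1e^{-ry}\,dr$ is convex and decreasing. Jensen's inequality under the measure with density $y_t/m$ then gives $\mathbb E\,\phi(y_t)\ge m\,\phi(z)/z$.

For a real vector $f$, let
$$F_t(f)=\sum_{\tau<t}f_\tau\bar G(t-\tau)X_\tau y_\tau.$$
Let $\zeta_t(f)$ be a random variable that equals $f_\tau$ with probability $m\mu_\tau\bar G(t-\tau)$ for each $\tau<t$, and zero otherwise. Define $F_t^+$ and $\zeta_t^+$ in the same way with $\tau\le t$. We prove by induction that
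$$\operatorname{Var}F_t(f)\le z\big(\beta\,\mathbb E\,\zeta_t(f)^2-(\mathbb E\,\zeta_t(f))^2\big)\qquad\text{for all }f. \tag{9}$$
Both sides vanish for $t=1$. Assume (9) for $t$.

**Step (i): The second moment of $y_t$.** Taking $f\equiv1$ gives $\operatorname{Var}a_t\le z\,m\ell_t(\beta-m\ell_t)$. Let $r=m\ell_t/(1-m\ell_t)$, which is at most $\beta$ by (5). Then
$$\mathbb E\,y_t^2=m^2+\theta_t^2\operatorname{Var}a_t\le m^2\big(1+z\,r(\beta-qr)\big)\le m^2(1+z\delta)=mz.$$

**Step (ii): The request in period $t$.** Let $k=f_t\mu_t\theta_t$. Given the earlier requests, $F_t^+(f)$ has mean $F_t(f)+ka_t=F_t(f-k)+k$. By the law of total variance, (9), and Step (i),
$$\operatorname{Var}F_t^+(f)=\operatorname{Var}F_t(f-k)+f_t^2\mu_t(1-\mu_t)\,\mathbb E\,y_t^2\le z\Big[\operatorname{Var}\zeta_t(f-k)+f_t^2m\mu_t(1-\mu_t\theta_t)\Big].$$

The bracket equals $\operatorname{Var}\zeta_t^+(f)$. Indeed, $\zeta_t(f-k)+k$ puts its residual mass $1-m\ell_t=m/\theta_t$ at $k$. Move a fraction $\mu_t\theta_t$ of this mass to $f_t$ and the rest to zero. This produces $\zeta_t^+(f)$, preserves the mean, and adds $f_t^2m\mu_t(1-\mu_t\theta_t)$ to the variance.

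**Step (iii): Passing to period $t+1$.** Let $f'_\tau=f_\tau\bar G(t+1-\tau)/\bar G(t-\tau)$, with $0/0=0$. Then $F_{t+1}(f)=F_t^+(f')$ and $\mathbb E\,\zeta_t^+(f')=\mathbb E\,\zeta_{t+1}(f)$. By (1), $\mathbb E\,\zeta_t^+(f')^2\le\beta\,\mathbb E\,\zeta_{t+1}(f)^2$. Step (ii), applied to $f'$, now gives (9) for $t+1$. ∎

### A.3. Proof of Lemma 5

Fix $\varepsilon\in(0,1/2)$ and an integer $n\ge\varepsilon^{-2}$. Split each period $t$ into $n$ slots. Each slot independently contains a *call* with probability $(1-\varepsilon)\mu_t/n$. There are two servers. A call accepted in period $\tau$ holds one server until the start of period $\tau+Z$, with a fresh $Z\sim g$. Decisions will depend only on which calls hold which servers and on fresh coins.

Consider a slot $j$ in period $t$. For an earlier slot $i$, in period $\tau\le t$, put $\omega_i=(1-\varepsilon)\mu_\tau\bar G(t-\tau)/n$. Let $\ell=\sum_{i<j}\omega_i$ and $\sigma=\sum_{i<j}\omega_i^2$. Then $\ell\le1-\varepsilon$ and $\sigma\le\varepsilon^2$. We construct a rule with the following properties, conditional on a call in slot $j$:

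- The call goes to server 1 with probability $0.5$ and to server 2 with probability $0.3$.
- For each $i<j$, the probability that call $i$ is in service and call $j$ is accepted equals $0.4\,\omega_i$.

Suppose these hold for all slots before $j$. At slot $j$, call $i$ is then in service with probability $0.8\,\omega_i$. Decisions do not use remaining service times, so distinct calls $i,i'$ are both in service with probability $0.4\,\omega_i\omega_{i'}$. Thus both servers are busy with probability $0.2(\ell^2-\sigma)$, and call $i$ is in service alone with probability
$$0.8\,\omega_i-0.4\,\omega_i(\ell-\omega_i)\ge0.4\,\omega_i.$$

When call $i$ is alone, give call $j$ the free server with the probability that makes the second property hold. These acceptances have total probability $0.4\ell$, so server 1 receives less than $0.5$ from them. Server 2 receives at most the probability that only server 1 is busy, which is
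$$0.5\ell-0.2(\ell^2-\sigma)=0.3-(1-\ell)(0.3-0.2\ell)+0.2\sigma\le0.3-0.1\varepsilon+0.2\varepsilon^2\le0.3.$$
The two shortfalls are therefore nonnegative, and they sum to $0.8-0.4\ell$. The state in which both servers are free can supply them, because its probability is
$$1-0.8\ell+0.2(\ell^2-\sigma)=0.8-0.4\ell+0.2\big((1-\ell)^2-\sigma\big)\ge0.8-0.4\ell.$$
This completes the construction.

Period $t$ contains a call with probability at most $\mu_t$. We can therefore couple calls with requests, independently over periods, so that calls occur only when $X_t=1$. Give the servers sizes $b$ and $1-b$, and define $y$ by (4).

For $\mu_t>0$ we have $y_t=bN_1+(1-b)N_2$, where $N_k$ is the conditional expected number of calls given to server $k$ in period $t$. The conditional expected number of all calls is $1-\varepsilon$, so $N_1+N_2\le1$. Concavity gives $\phi(y_t)\ge N_1\phi(b)+N_2\phi(1-b)$, and hence
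$$\mathbb E\,\phi(y_t)\ge(1-\varepsilon)\big(0.5\,\phi(b)+0.3\,\phi(1-b)\big).$$
For $b=\frac12(1+\ln\frac53)$, the right side is $(1-\varepsilon)c_0$. Let $\varepsilon\to0$. ∎

## Appendix B. Proofs for Section 5

### B.1. Proof of Lemma 8

**Part (a).** Let $Z\equiv d$, and let $\mu$ be feasible. Represent the periods by consecutive half-open intervals $I_t$ of lengths $\mu_t$. By feasibility, any $d$ consecutive intervals fit in one unit window.

Take a unit-rate Poisson process on the line. Since $1-e^{-\mu_t}\le\mu_t$, we can couple it with the requests, independently over $t$, so that $I_t$ contains a point only if $X_t=1$.

Tile the line with segments of length $H$ separated by gaps of length one, and shift the tiling uniformly at random. In each segment, run a rule of value at least $W(H)-\varepsilon$. Give nothing to points in the gaps. All window constraints hold. By the random shift, the expected reward in $I_t$ is at least $\mu_t(W(H)-\varepsilon)/(H+1)$.

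Let $Y_t$ be the total amount given in $I_t$. Any $d$ consecutive $Y_t$ sum to at most one, so (4) defines a scheme. Under the conditioning in (4), the expected number of points in $I_t$ is exactly one. Jensen's inequality therefore gives
$$\phi(y_t)\ge\mathbb E\Big[\sum_{\tau\in I_t}\phi(\eta_\tau)\ \Big|\ X_1,\dots,X_{t-1},X_t=1\Big].$$
Taking expectations and letting $\varepsilon\to0$ yields $c(g,\mu)\ge W(H)/(H+1)\ge c_{\det}H/(H+1)$. Let $H\to\infty$.

**Part (b).** Feasibility is immediate. Divide $[0,H)$ into $T$ slots of length $1/n$. A slot contains a Poisson point with probability $1-e^{-1/n}\ge1/(n+1)$. So we can declare the first point of slot $t$ a request with a probability that makes $X_t$ Bernoulli$(1/(n+1))$. Give that point the amount $y_t$, and give all other points nothing. A unit window meets at most $n+1$ consecutive slots, so this is a valid online rule. Its value is $\sum_t\mu_t\,\mathbb E\,\phi(y_t)$. ∎

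### B.2. Proof of Lemma 9

We construct multipliers for the window constraints. Extend the Poisson process to $[0,\infty)$. Its first point is a *leader*. Points less than one time unit after a leader are its *followers*, and the next point after that is a new leader. Consecutive leaders are two time units apart on average.

Let $\kappa=0.21$, and define $\alpha=0.17890\ldots$ by $\frac52\alpha+\kappa(3-e^{-1})=1$. For $r\in[0,1]$, put
$$f(r)=\alpha+(\alpha+2\kappa)r,\qquad\nu(r)=f(r)+\kappa e^{-r}.$$
Assign a multiplier $\nu_\sigma\ge0$ to each point $\sigma$ as follows. A leader gets zero. A follower at offset $r$ from its leader gets $\nu(r)-\kappa$ if it is the first follower, and $\nu(r)$ otherwise. A follower at offset $r$ is the first with probability $e^{-r}$. So multipliers accrue at expected rate $f(r)$ at offset $r$.

Define the *price* of a point $\tau$ as
$$\pi_\tau=\mathbb E\Big[\sum_{\sigma\in[\tau,\tau+1)}\nu_\sigma\ \Big|\ \text{history up to }\tau\Big].$$

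**Step (i): Computing the prices.** A leader has price
$$\pi^*=\int_0^1f(r)\,dr=\tfrac32\alpha+\kappa=0.47835\ldots.$$
A follower at offset $r$ that is not the first has price
$$P(r)=\nu(r)+\int_r^1\nu(u)\,du+\int_0^r(1-e^{u-r})f(u)\,du.$$
The three terms count its own multiplier, the later followers of its leader, and the followers of the next leader. Direct calculation gives
$$\nu'(r)-\nu(r)=2\kappa(1-e^{-r})-(\alpha+2\kappa)r=-\int_0^re^{u-r}f(u)\,du,$$
so $P'\equiv0$. Also $P(0)=\frac52\alpha+\kappa(3-e^{-1})=1$. Hence first followers have price $1-\kappa$, and all other followers have price $1$.

**Step (ii): Weak duality.** For $\pi\in(0,1]$ we have $\phi(\eta)\le\pi\eta+\phi^*(\pi)$, where $\phi^*(\pi)=1-\pi+\pi\ln\pi$. An online rule chooses $\eta_\tau$ from the history up to $\tau$ and respects the window constraints. Setting $\eta_\tau=0$ for $\tau\ge H$, we get
$$\mathbb E\sum_{\tau}\pi_\tau\eta_\tau=\mathbb E\sum_{\sigma<H+1}\nu_\sigma\sum_{\tau\in(\sigma-1,\sigma]}\eta_\tau\le\mathbb E\sum_{\sigma<H+1}\nu_\sigma.$$
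Since $\phi^*\ge0$, it follows that $W(H)\le\mathbb E\sum_{\tau<H+1}\big(\nu_\tau+\phi^*(\pi_\tau)\big)$.

The multipliers of one leader's followers sum to $\pi^*$ in expectation. A leader has a follower with probability $1-e^{-1}$, and $\phi^*(1)=0$. Letting $H\to\infty$, the renewal reward theorem gives
$$c_{\det}\le\tfrac12\Big(\pi^*+\phi^*(\pi^*)+(1-e^{-1})\,\phi^*(0.79)\Big).$$
Numerically, $\pi^*+\phi^*(\pi^*)=1+\pi^*\ln\pi^*<0.64727$ and $(1-e^{-1})\,\phi^*(0.79)<0.01504$. Therefore $c_{\det}<0.3312$. ∎
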